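# Gibbsianness of weakly driven Glauber dynamics throughout the uniqueness regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stationary state of a weakly driven spin system is a Gibbs measure whenever the undriven dynamics is reversible, attractive and exponentially relaxing. The driving may consist of arbitrary local moves. The potential of the stationary state decays exponentially. It is the sum of a convergent series in the driving, whose first term is McLennan's formula. For the ferromagnetic Ising model in any dimension, this covers every $\beta<\beta_c$ and every $h\neq0$, that is, the whole uniqueness regime except the critical point. Earlier general results of this kind were confined to perturbations of independent spin flips.

## 1 Introduction

A reversible spin dynamics on $\Omega=\{-1,1\}^{\mathbb Z^d}$ comes with a formula for its stationary state, namely the Boltzmann–Gibbs prescription for a local Hamiltonian. Once the system is driven, no such formula is given. Does a local Hamiltonian nevertheless exist? This question goes back to the 1980s [8, 10] and is reviewed in [3, Section 4.5.4].

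It has a concrete form close to reversibility. McLennan [18] proposed that a weakly driven state is obtained by adding to the energy of a configuration the work dissipated while the system relaxes from it. This correction is the first term of a series, and each term integrates over all times and all of space. Do these terms define local interactions in the thermodynamic limit, and does the series converge?

We answer both questions for the Ising model, wherever it has a unique Gibbs state and is not critical. Two drivings to keep in mind are the coupling of the even and odd sublattices to baths at different temperatures, and the addition of spin exchanges with a preferred direction.

**Theorem 1.1 (Gibbs property).** *Consider an attractive Glauber dynamics for the ferromagnetic Ising model on $\mathbb Z^d$, with $h\neq0$ or $\beta<\beta_c(d)$. Under any sufficiently weak finite-range driving, its stationary state is a Gibbs measure. The Hamiltonian is the Ising Hamiltonian plus an exponentially decaying potential, which is given by a convergent power series in the driving.*

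The precise statement is Corollary 2.4, a special case of Theorem 2.2.

### 1.1 Previous results

The known general theorems start from independent spins. Lebowitz, Maes and Speer [9] treated probabilistic cellular automata at high noise as Gibbs fields in space-time. Maes and Vande Velde [16] constructed the potential of a high-noise spin flip process, and Maes and Netočný [14] obtained Gibbsianness for weakly coupled systems by a space-time expansion. These methods require the interaction itself to be small. The same authors gave a rigorous meaning to McLennan's first-order formula in finite systems [15].

Away from weak coupling, the Gibbs property is usually a hypothesis. Künsch [8] and Jahnel and Köppl [6] assume one Gibbsian stationary state and draw conclusions about the others. Marcovici and Taati [19] assume a Bernoulli one. Negative results exist as well: Fernández and Toom [4] proved non-Gibbsianness for automata with one-sided noise.

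The work closest to ours is that of Crawford and De Roeck [2], and our proof rests on their idea. For an attractive dynamics, exponential relaxation means that the influence of the past dies out inside a large space-time box, with high probability. A weak perturbation spoils few boxes, so influence can travel only along a subcritical set. They concluded that uniqueness and exponential relaxation survive non-reversible perturbations. The underlying coupling from the past was applied to the Ising model in [1, 13]. Ott [20] turned it into a cluster expansion for the equilibrium pressure, and we also borrow that way of passing from a coupling to polymers.

Uniqueness and fast mixing do not imply the Gibbs property. That property concerns conditioning on *every* configuration, however unlikely, and it fails for many exponentially mixing measures [3]. Conditioning on the present distorts the noise in the past, so the estimates of [2] do not apply to the conditioned process.

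We therefore reverse time. The conditioned configuration becomes an initial condition, and the coupling estimates are uniform in that. The price is that the reversed driving does not conserve probability. We must control the logarithm of an expectation with extensive weights, which is done in Theorem 2.3.

We make no claim about strong driving, the critical point, the coexistence line, or non-attractive reference dynamics.

## 2 A General Theorem for Driven Attractive Systems

### 2.1 Setup and results

Distances are taken in the supremum norm. Fix $r\ge1$ and put $S_x=\{y:|y-x|\le r\}$. Write $\sigma^x$ for $\sigma$ flipped at $x$, and $\nabla_xf(\sigma)=f(\sigma^x)-f(\sigma)$. The reference dynamics has generator and semigroup
$$
Lf=\sum_xc_x\nabla_xf,\qquad P_t=e^{tL}.
$$
We impose three conditions.

1. *Locality.* The rates are translation invariant and strictly positive, and $c_x$ depends only on the spins in $S_x$.
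2. *Attractivity.* The rate $c_x$ is increasing on $\{\sigma(x)=-1\}$ and decreasing on $\{\sigma(x)=1\}$.
3. *Reversibility.* We have $c_x(\sigma^x)=c_x(\sigma)e^{\nabla_xH(\sigma)}$ for a translation-invariant Hamiltonian $H$ of range $r$. The inverse temperature is included in $H$.

Let $\mathbb P_\pm$ denote the law of the process started from all $\pm1$.

**Assumption 2.1 (Exponential relaxation).** There are $C,c>0$ such that
$$
\Delta(t):=\mathbb P_+(\sigma_t(0)=1)-\mathbb P_-(\sigma_t(0)=1)\le Ce^{-ct}.
$$

The reference dynamics then has a unique stationary state $\mu^0$. It is the Gibbs measure of $H$, and $P_t$ is symmetric in $L^2(\mu^0)$.

**Perturbations.** For $\xi\in\{-1,1\}^{S_x}$, let $\sigma^\xi$ equal $\xi$ on $S_x$ and $\sigma$ elsewhere. A *local perturbation* is a family $V=(V_x)$ of operators
$$
V_xf(\sigma)=\sum_{\xi}v_x(\sigma,\xi)f(\sigma^\xi),
$$
where the complex coefficients $v_x(\cdot,\xi)$ depend only on the spins in $S_x$. We set
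$$
\|V\|=\sup_x\sum_\xi\|v_x(\cdot,\xi)\|_\infty,\qquad V^\Lambda=\sum_{x\in\Lambda}V_x .
$$
We call $V$ a *driving* if it is real, $V_x1=0$, and $v_x(\sigma,\xi)\ge0$ whenever $\sigma^\xi$ and $\sigma$ differ at two or more sites. The rates $c_x$ are bounded below, so for a small driving $L+V^\Lambda$ is a Markov generator for every $\Lambda\subset\mathbb Z^d$. We write $L+V$ when $\Lambda=\mathbb Z^d$.

By the DLR equations, the transpose of $V_x$ with respect to $\mu^0$ is
$$
V_x^*g(\sigma)=\sum_\xi v_x(\sigma^\xi,\sigma|_{S_x})\,e^{H(\sigma)-H(\sigma^\xi)}\,g(\sigma^\xi).\tag{2.1}
$$
This is a local perturbation of range $2r$, with $\|V^*\|\le C_0\|V\|$ for a constant $C_0$. In general $V_x^*1\ne0$.

**Potentials.** A *potential* is a family $\Phi=(\Phi_A)$ indexed by finite connected sets $A\subset\mathbb Z^d$, where $\Phi_A$ depends only on the spins in $A$. Put
$$
\|\Phi\|_\kappa=\sup_y\sum_{A\ni y}e^{\kappa|A|}\|\Phi_A\|_\infty,\qquad \nabla_y\Phi=\sum_{A\ni y}\nabla_y\Phi_A .
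$$
If $\Phi$ is real and $\|\Phi\|_\kappa<\infty$, then $\mu$ is a Gibbs measure for $H+\Phi$ exactly when
$$
\int f(\sigma^y)\,d\mu=\int f\,e^{-\nabla_y(H+\Phi)}\,d\mu\qquad\text{for all }y\in\mathbb Z^d,\ f\in C(\Omega).\tag{2.2}
$$
These are the single-site DLR equations, and they imply the others [5, Theorem 1.33].

**Theorem 2.2.** *Under Assumption 2.1 there are $\varepsilon_0,\kappa,C>0$ such that the following holds for every driving with $\|V\|<\varepsilon_0$.*

1. *The process generated by $L+V$ has a unique stationary state $\mu$. Expectations of local functions converge to it exponentially fast, uniformly in the initial condition.*
2. *The state $\mu$ is a Gibbs measure for $H+\Phi$, where $\|\Phi\|_\kappa\le C$. The potential is translation invariant if $V$ is. The same holds, with the same constants, for the law at each time $t\geq 0$ of the process started from $\mu^0$.*
3. *We have $\Phi=\sum_{n\ge1}\Phi^{(n)}$, where $\Phi^{(n)}$ is homogeneous of degree $n$ in $V$ and $\|\Phi^{(n)}\|_\kappa\le C(\|V\|/\varepsilon_0)^n$. The first term satisfies*
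$$
\nabla_y\Phi^{(1)}=-\sum_x\int_0^\infty\nabla_yP_s(V_x^*1)\,ds.\tag{2.3}
$$

To recognize (2.3), suppose the flip rates are changed to $c_xe^{F_x/2}$. Here $F_x(\sigma)=-F_x(\sigma^x)$ is the work done in a flip, in units of the temperature. Then $-V_x^*1=2c_x\sinh(F_x/2)$, which to first order is the mean power $c_xF_x$. So (2.3) is McLennan's formula.

Theorem 2.2 follows from a statement about perturbations that need not conserve probability. For finite $\Lambda$, define
$$
Z_{\Lambda,t}(\sigma)=\big(e^{t(L+V^\Lambda)}1\big)(\sigma).
$$

**Theorem 2.3.** *Under Assumption 2.1 there are $\varepsilon_1,\kappa,C>0$ such that the following holds for every local perturbation with $\|V\|<\varepsilon_1$.*

1. *For all finite $\Lambda$ and $t\ge0$ there are a constant $a_{\Lambda,t}$ and a potential with $\|\Phi^{\Lambda,t}\|_\kappa\le C$ such that*
$$
Z_{\Lambda,t}(\sigma)=\exp\Big(a_{\Lambda,t}-\sum_A\Phi_A^{\Lambda,t}(\sigma)\Big).
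$$
*They are real if $V$ is real.*
2. *There are potentials $\Phi^t,\Phi$ obeying the same bound such that, for each $y$ and uniformly in $\sigma$,*
$$
\lim_{\Lambda\uparrow\mathbb Z^d}\nabla_y\Phi^{\Lambda,t}=\nabla_y\Phi^t,\qquad \lim_{t\to\infty}\nabla_y\Phi^t=\nabla_y\Phi .
$$
*They are translation invariant if $V$ is.*
3. *Each of these potentials is a sum of homogeneous terms of degrees $n\ge1$ in $V$, with norms at most $C(\|V\|/\varepsilon_1)^n$. The limits in part 2 hold term by term.*

The range $r$ may be enlarged at will, with the constants depending on it.

#### 2.1.1 Main application: the driven Ising model

Let
$$
H(\sigma)=-\beta\sum_{\{x,y\}}J_{xy}\sigma(x)\sigma(y)-\beta h\sum_x\sigma(x),
$$
with $J\ge0$ translation invariant and of finite range. The heat-bath and Metropolis rates satisfy conditions 1–3.

Martinelli and Olivieri [17] proved that, for an attractive Glauber dynamics, Assumption 2.1 follows from weak spatial mixing. The latter means that the expectations of $\sigma(0)$ in a centred cube of side $n$, with plus and with minus boundary conditions, differ by at most $Ce^{-cn}$. It holds for $h=0$, $\beta<\beta_c$ by Higuchi [7], and for all $h\ne0$ by Crawford and De Roeck [2]; see also [20].

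**Corollary 2.4.** *If $h\neq0$ or $\beta<\beta_c$, the conclusions of Theorem 2.2 hold for every Ising Glauber dynamics satisfying conditions 1–3.*

### 2.2 Coupling construction and marks

Let $\lambda=2\sup c_x$. Each site carries an independent Poisson process of rate $\lambda$ on $[0,\infty)$, and each arrival carries an independent uniform variable $U\in[0,1]$. An arrival at $x$ sets the spin to $+1$ if $U\ge\theta_x(\sigma)$ and to $-1$ otherwise, where
$$
\theta_x(\sigma)=\begin{cases}c_x(\sigma)/\lambda&\text{if }\sigma(x)=1,\\ 1-c_x(\sigma)/\lambda&\text{if }\sigma(x)=-1.\end{cases}
$$
This realizes the reference dynamics. The function $\theta_x$ is decreasing, by condition 2 and because $c_x/\lambda\le1/2$. Hence updates preserve the order of configurations. We write $\mathbb P,\mathbb E$ for probability and expectation over the arrivals and their uniform variables.

For later use we expand a slightly more general quantity. Let $z=(z_x)$ be finitely supported, with $|z_x|\le\varepsilon_1$, and set
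$$
Z(\sigma;z)=\big(e^{t(L+V^\Lambda)}G_z\big)(\sigma),\qquad G_z(\sigma)=\prod_x(1+z_x\sigma(x)).
$$
Since $V^\Lambda$ is bounded on $C(\Omega)$, the Dyson series converges:
$$
e^{t(L+V^\Lambda)}=\sum_{n\ge0}\int_{0<s_1<\dots<s_n<t}P_{s_1}V^\Lambda P_{s_2-s_1}\cdots V^\Lambda P_{t-s_n}\,ds.\tag{2.4}
$$

We record its terms by *marks* of two kinds.

- An *ordinary mark* $(x,s,\xi)$, with $x\in\Lambda$ and $0<s<t$, sets the spins in $S_x$ to $\xi$ at time $s$.
- A *terminal mark* $(x,t)$, with $z_x\ne0$, changes nothing.

For a finite set $I$ of marks, let $\sigma^I$ be the evolution started from $\sigma$ and subject to the arrivals and to these marks. Define its weight by
$$
W(I)=\prod_{(x,s,\xi)\in I}v_x(\sigma^I_{s-},\xi)\prod_{(x,t)\in I}z_x\sigma^I_t(x).
$$
Then (2.4) and the Markov property give
$$
Z(\sigma;z)=\int dI\;\mathbb E\,W(I).\tag{2.5}
$$
Here $dI$ denotes integration over the ordered times of the ordinary marks and summation over everything else, including the number of marks. This measure factorizes over disjoint space-time regions, and (2.5) converges absolutely.

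### 2.3 Coarse graining and influence clusters

Fix a time scale $T$ and an integer $M\ge r$. For $k\in\mathbb Z^d$, define a cell and its enlargement by
$$
C_k=Mk+\{0,\dots,M-1\}^d,\qquad \widehat C_k=\bigcup_{|k'-k|\le1}C_{k'} .
$$
The *box* $b=(k,l)$, with $l\in\{0,1,\dots\}$, is the set $C_k\times[lT,(l+1)T)$. We call $l$ its *layer*, and we measure distances between boxes by their labels.

With $b$ we associate two evolutions $\zeta^{b,\pm}$ in $\widehat C_k$. Both use the given arrivals and no marks, and the spins outside $\widehat C_k$ are frozen at $\pm1$.

- If $l\ge1$, they start at time $(l-1)T$ from all $\pm1$.
- If $l=0$, both start at time $0$ from $\sigma$.

Call $b$ *bad* if $\zeta^{b,+}$ and $\zeta^{b,-}$ differ somewhere in $b$. This event depends only on the arrivals in boxes within distance 1 of $b$. It involves $\sigma$ only if $l=0$, and then only through the spins in $\widehat C_k$.

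**Lemma 2.5.** *For every $a\in(0,1)$ one can choose $T$ and $M$ such that, for all $\sigma$ and every finite set $Y$ of boxes,*
$$
\mathbb P(\text{all boxes of }Y\text{ are bad})\le a^{|Y|}.
$$

*Proof.* Take $M=\lceil uT\rceil$ with $u$ large. Compare $\zeta^{b,\pm}$ with the evolution on all of $\mathbb Z^d$ started at the same time from the corresponding configuration. A discrepancy can reach $C_k$ only along a chronological chain of $n=\lfloor M/r\rfloor$ arrivals, with successive sites at distance at most $r$, within a time $2T$. The expected number of such chains ending in $C_k$ is at most
$$
M^d\,\frac{(2\lambda T|S_0|)^n}{n!}\le M^de^{-T},
$$
provided $u$ is large enough.

If $l=0$, the two evolutions on $\mathbb Z^d$ coincide. If $l\ge1$, they are ordered, and after a time $s$ they differ at a given site with probability $\Delta(s)$. For them to differ in $b$, either they differ in $C_k$ at time $lT$, or some arrival in $b$ finds a discrepancy within its range. Therefore
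$$
\mathbb P(b\text{ is bad})\le p:=M^de^{-T}+M^d(1+\lambda T|S_0|)\sup_{s\ge T}\Delta(s).
$$
By Assumption 2.1, $p\to0$ as $T\to\infty$.

Boxes whose labels are congruent modulo 3 are bad independently of one another. At least $3^{-(d+1)}|Y|$ boxes of $Y$ lie in one congruence class. So it suffices to choose $T$ with $p\le a^{3^{d+1}}$. ∎

We now add the marks. A box is *spoiled* by $I$ if it lies within distance 2 of a box containing a mark. If $b$ is not spoiled, no mark alters a spin of $\widehat C_k$ during the time in which $\zeta^{b,\pm}$ run. Order preservation then gives $\zeta^{b,-}\le\sigma^I\le\zeta^{b,+}$ there. In particular,
$$
\sigma^I=\zeta^{b,+}\quad\text{on every box }b\text{ that is neither bad nor spoiled.}\tag{2.6}
$$

Consider the set of boxes that are bad or spoiled, with two boxes adjacent when they are at distance 1. The *influence cluster* $K(I)$ is the union of those connected components that contain a spoiled box. When $a$ is small, it is almost surely finite, by Lemma 2.5 and the exponential bound on the number of connected sets.

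For a finite set $K$ of boxes, let $\partial K$ be the set of boxes at distance exactly 1 from $K$. Put
$$
A(K)=\bigcup_{(k,l)\in K}\ \bigcup_{|k'-k|\le2}C_{k'} .
$$

**Lemma 2.6.** *Fix $I$ and a finite set $K$ of boxes.*

1. *The variable $W(I)\mathbf 1\{K(I)=K\}$ depends only on the arrivals in boxes within distance 2 of $K$. It involves $\sigma$ only if $K$ meets layer 0 or 1, and then only through the spins in $A(K)$.*
2. *Suppose $K=K_1\cup K_2$ with $\operatorname{dist}(K_1,K_2)\ge5$, and $I=I_1\cup I_2$ with the marks of $I_j$ lying in $K_j$. Then*
$$
W(I)\mathbf 1\{K(I)=K\}=\prod_{j=1,2}W(I_j)\mathbf 1\{K(I_j)=K_j\}.
$$

*Proof.* The event $\{K(I)=K\}$ is the conjunction of four conditions:

- $K$ contains all spoiled boxes;
- each component of $K$ contains a spoiled box;
- every unspoiled box of $K$ is bad;
- no box of $\partial K$ is bad.

The first two are deterministic, and the last two have the dependence claimed in part 1.

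On this event, (2.6) gives the evolution on $\partial K$. The evolution on $K$ can then be computed by going through the finitely many arrivals and marks in $K$ in chronological order. Indeed, since $M\ge r$, each of them reads only spins in $K\cup\partial K$. Each box of $K$ takes its initial state from the box below it, which belongs to $K\cup\partial K$, or from $\sigma$ if it is in layer 0. All marks lie in $K$, so this computation determines $W(I)$. This proves part 1.

In part 2, a box spoiled by $I_1$ cannot belong to $K_2\cup\partial K_2$, and vice versa. The four conditions therefore split into the corresponding conditions for $(I_1,K_1)$ and $(I_2,K_2)$. So does the computation of the weight. ∎

### 2.4 Cluster expansion: proof of Theorem 2.3

A *polymer* is a nonempty finite set of boxes that is connected by steps of length at most 4. Two polymers are *compatible* if their distance is at least 5. Define
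$$
w(\gamma)=\int dI\;\mathbb E\big[W(I)\mathbf 1\{K(I)=\gamma\}\big].
$$
Only nonempty sets $I$ of marks lying in $\gamma$ contribute.

**Lemma 2.7.** *For every sufficiently small $\delta>0$ one can choose $T$, $M$ and $\varepsilon_1$ such that, whenever $\|V\|\le\varepsilon_1$ and $|z_x|\le\varepsilon_1$,*
$$
Z(\sigma;z)=\sum_{\Gamma}\prod_{\gamma\in\Gamma}w(\gamma),\qquad |w(\gamma)|\le\delta^{|\gamma|}.
$$
*The sum runs over finite families $\Gamma$ of pairwise compatible polymers. The choices do not depend on $\Lambda$, $t$ or $\sigma$.*

*Proof.* Decompose (2.5) according to the value of $K(I)$, and split this set into its maximal polymers. By part 2 of Lemma 2.6, the integrand is a product over these polymers. The factors are independent by part 1, because the 2-neighbourhoods of compatible polymers are disjoint. The measure $dI$ factorizes too, which gives the identity.

For the bound, apply Lemma 2.5 with $a=\delta/2$. Integrating the supremum bounds for the mark weights over all nonempty sets of marks in one box gives at most
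$$
q=\exp\big(\varepsilon_1M^d(T+1)\big)-1 .
$$
Choose $\varepsilon_1$ so that $q\le a^{m}$, where $m=5^{d+1}$.

Suppose the marks occupy exactly the set of boxes $D\subset\gamma$. They spoil at most $m|D|$ boxes, and on $\{K(I)=\gamma\}$ all the other boxes of $\gamma$ are bad. Hence
$$
|w(\gamma)|\le\sum_{\emptyset\ne D\subset\gamma}q^{|D|}\,a^{(|\gamma|-m|D|)_+}\le(2a)^{|\gamma|}. \qquad ∎
$$

At most $C_d^{\,n}$ polymers of size $n$ contain a given box, for a constant $C_d$. We can thus fix $\delta=\delta(d)$ so that, for every polymer $\gamma$,
$$
\sum_{\gamma'\text{ incompatible with }\gamma}\delta^{|\gamma'|}e^{2|\gamma'|}\le|\gamma| .
$$
Moreover $\sum_\gamma|w(\gamma)|<\infty$, since a polymer of nonzero weight contains one of the finitely many boxes in which marks are allowed.

Under these conditions the convergence theorem for cluster expansions [11, 21] gives
$$
Z(\sigma;z)=\exp\sum_X\varphi(X),\qquad |\varphi(X)|\le\bar\varphi(X),\qquad \sup_b\sum_{X\ni b}e^{|X|}\bar\varphi(X)\le1.\tag{2.7}
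$$
Here $X$ ranges over polymers, and $\varphi(X)$ is the sum of the terms of the expansion whose polymers have union $X$. It is a power series in the weights $w(\gamma)$, $\gamma\subset X$, with real coefficients and no constant term. The majorant $\bar\varphi(X)$ is obtained by taking absolute values of the coefficients and replacing $w(\gamma)$ by $\delta^{|\gamma|}$. In particular, it does not depend on $\sigma,\Lambda,t,V$ or $z$.

*Proof of Theorem 2.3.* Take $z=0$. Call $X$ *grounded* if it meets layer 0 or 1. By Lemma 2.6, $\varphi(X)$ does not depend on $\sigma$ unless $X$ is grounded, and then it depends only on the spins in $A(X)$. The set $A(X)$ is connected, and $|A(X)|\le(5M)^d|X|$. Define
$$
a_{\Lambda,t}=\sum_{X\text{ not grounded}}\varphi(X),\qquad \Phi_A^{\Lambda,t}=-\sum_{\substack{X\text{ grounded}\\A(X)=A}}\varphi(X),\qquad \kappa=\frac1{2(5M)^d}.
$$

If $y\in A(X)$, then $X$ contains a box $(k,l)$ with $k$ in a set of $5^d$ labels determined by $y$. If $X$ is also grounded, then $|X|\ge(l-1)/4$. By (2.7),
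$$
\sum_{\substack{X\text{ grounded}\\y\in A(X)}}e^{\kappa|A(X)|}\bar\varphi(X)\le5^d\sum_{l\ge0}e^{-(l-1)/8}=:C.\tag{2.8}
$$
This proves part 1.

For fixed $t$, the term $\varphi(X)$ stops depending on $\Lambda$ once $\Lambda$ contains the cells of $X$. It stops depending on $t$ once $t$ exceeds all times in $X$. The limits in part 2 follow by dominated convergence from (2.8).

Next replace $V$ by $uV$, with $u\in\mathbb C$ and $|u|\le\varepsilon_1/\|V\|$. The weights are analytic in $u$, vanish at $u=0$, and obey Lemma 2.7. By Cauchy's estimate, the coefficient of $u^n$ in $\varphi(X)$ is at most $\bar\varphi(X)(\|V\|/\varepsilon_1)^n$ in absolute value. Together with (2.8), this proves part 3.

It remains to arrange translation invariance. The construction works for each of the $M^d$ translates of the grid of cells. Each choice represents the same logarithm of $Z_{\Lambda,t}$, namely the one that is analytic in $u$ and vanishes at $u=0$. Averaging over the translates therefore preserves all the assertions above. If $V$ is translation invariant, the averaged potentials $\Phi^t$ and $\Phi$ are translation invariant. ∎

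## 3 The Gibbs Property

Let $V$ be a driving. Choose $\varepsilon_0$ so that, for $\|V\|<\varepsilon_0$, the operators $L+V^\Lambda$ are Markov generators and Section 2 applies both to $V$ and, with range $2r$, to $V^*$. We use the standard fact that, for $f\in C(\Omega)$,
$$
e^{t(L+V^\Lambda)}f\to e^{t(L+V)}f\quad\text{uniformly as }\Lambda\uparrow\mathbb Z^d;\tag{3.1}
$$
see [12, Section I.3].

### 3.1 Relaxation of the driven process

For spin flips, the next lemma is the stability theorem of [2]. We include a proof to cover general local moves.

**Lemma 3.1.** *For every local function $f$ there is a constant $C(f)$ such that*
$$
\sup_{\sigma,\sigma'}\big|e^{t(L+V)}f(\sigma)-e^{t(L+V)}f(\sigma')\big|\le C(f)\,e^{-t/(4T)}.
$$

*Proof.* It suffices to take $f(\sigma)=\prod_{x\in B}\sigma(x)$ with $B$ finite. Let $z$ be supported in $B$, and write $\varphi_z$ for the terms in (2.7). Since $V$ conserves probability, $Z(\sigma;0)=1$. Therefore
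$$
Z(\sigma;z)=e^{g(\sigma)},\qquad g(\sigma)=\sum_X\big[\varphi_z(X)-\varphi_0(X)\big].
$$
Only polymers containing a point $(x,t)$ with $x\in B$ contribute, so $|g|\le2|B|$.

A contribution that depends on $\sigma$ must also be grounded, and then $|X|\ge(t/T-2)/4$. By (2.7),
$$
|g(\sigma)-g(\sigma')|\le4|B|\,e^{-(t/T-2)/4}.
$$
It follows that $|Z(\sigma;z)-Z(\sigma';z)|\le C(B)e^{-t/(4T)}$ on the polydisc $|z_x|\le\varepsilon_1$, uniformly in $\Lambda$.

The coefficient of $\prod_{x\in B}z_x$ in $Z(\sigma;z)$ is $e^{t(L+V^\Lambda)}f(\sigma)$. Cauchy's estimate and (3.1) finish the proof. ∎

### 3.2 Time reversal

Let $\mu_t^\Lambda$ be the law at time $t$ of the process with generator $L+V^\Lambda$, started from $\mu^0$.

**Lemma 3.2.** *For finite $\Lambda$, the measure $\mu_t^\Lambda$ has the continuous density*
$$
\rho=e^{t(L+(V^*)^\Lambda)}1
$$
*with respect to $\mu^0$.*

*Proof.* Apply (2.4) to $f\in C(\Omega)$ and integrate against $\mu^0$. By the symmetry of $P_s$ and by (2.1), each term satisfies
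$$
\mu^0\big(P_{s_1}V^\Lambda\cdots V^\Lambda P_{t-s_n}f\big)=\mu^0\big(f\cdot P_{t-s_n}(V^*)^\Lambda\cdots(V^*)^\Lambda P_{s_1}1\big).
$$
After the substitution $s_i\mapsto t-s_{n+1-i}$, the right-hand sides sum to $\mu^0(f\rho)$. ∎

The configuration at which the density is evaluated is thus the initial condition of the expansion in Section 2.

### 3.3 Proof of Theorem 2.2

Stationary states exist by compactness, and Lemma 3.1 gives part 1.

For part 2, apply Theorem 2.3 to $V^*$. It gives real potentials such that the density in Lemma 3.2 satisfies
$$
\rho(\sigma^y)=\rho(\sigma)\,e^{-\nabla_y\Phi^{\Lambda,t}(\sigma)} .
$$
Combining this with the DLR equations for $\mu^0$, we obtain
$$
\int f(\sigma^y)\,d\mu_t^\Lambda=\int f(\sigma)\rho(\sigma^y)e^{-\nabla_yH(\sigma)}\,d\mu^0=\int f\,e^{-\nabla_y(H+\Phi^{\Lambda,t})}\,d\mu_t^\Lambda .
$$

Let $\Lambda\uparrow\mathbb Z^d$. The measures converge weakly by (3.1), and the continuous integrands converge uniformly by Theorem 2.3. Hence the law at time $t$ satisfies (2.2) with the potential $\Phi^t$.

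Now let $t\to\infty$. The measures converge weakly to $\mu$ by part 1, and $\nabla_y\Phi^t\to\nabla_y\Phi$ uniformly. So $\mu$ satisfies (2.2) with the potential $\Phi$. This proves part 2.

The series in part 3 and its bounds come from Theorem 2.3, since $V\mapsto V^*$ is linear and bounded. By (2.4), the first-order term of $\log\rho$ is
$$
\sum_{x\in\Lambda}\int_0^tP_s(V_x^*1)\,ds .
$$
Assumption 2.1 gives $\|\nabla_yP_s(V_x^*1)\|_\infty\le Ce^{-cs}$. Counting chains of arrivals as in Lemma 2.5 gives the further bound $Ce^{Cs-|x-y|}$. The minimum of the two is summable in $x$ and integrable in $s$. We may therefore apply $\nabla_y$ and pass to the limit, which yields (2.3). ∎

**Remark 3.3.** Results that assume a Gibbsian stationary state now apply. For instance, for translation-invariant driving, the empirical field under $\mu$ satisfies the large deviation principle with the specific relative entropy as rate function [5, Chapter 15]. For spin flips with rates $c'_x$, the time-reversed stationary process has the quasilocal rates $c'_x(\sigma^x)e^{-\nabla_x(H+\Phi)(\sigma)}$.

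### 3.4 Fluctuations of the dissipated work

The same expansion carries the fluctuation symmetry of Lebowitz and Spohn [22] to the thermodynamic limit, with an analytic generating function.

Let $F_x$ be real, translation invariant and of range $r$, with $F_x(\sigma^x)=-F_x(\sigma)$. In a cube $\Lambda$, replace the rates by $c_xe^{F_x/2}$. Let $Q_t$ be the sum of $F_x(\sigma_{s-})$ over all flips $(x,s)\in\Lambda\times[0,t]$.

**Corollary 3.4.** *Suppose Assumption 2.1 holds, and fix $R>0$. If $\|F_0\|_\infty$ is small enough, then for complex $u$ with $|u-\frac12|<R$ the limit*
$$
e(u)=\lim_{\Lambda\uparrow\mathbb Z^d,\;t\to\infty}\frac1{t|\Lambda|}\log\mathbb E_\sigma\, e^{-uQ_t}
$$
*exists uniformly in $\sigma$. It is independent of $\sigma$, analytic in $u$, and satisfies $e(u)=e(1-u)$.*

*Proof.* By the Feynman–Kac formula, the expectation equals $Z_{\Lambda,t}(\sigma)$ for the perturbation
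$$
V_{u,x}f(\sigma)=c_x\big(e^{(1/2-u)F_x}-1\big)f(\sigma^x)-c_x\big(e^{F_x/2}-1\big)f(\sigma).
$$
Its norm is below $\varepsilon_1$ when $F$ is small. We use the logarithm given by (2.7), and write it as
$$
\sum_b\psi(b),\qquad \psi(b)=\sum_{X\ni b}\frac{\varphi(X)}{|X|}.
$$

If $b$ lies inside $\Lambda\times[0,t]$ at distance $n$ from its boundary, then (2.7) shows that $\psi(b)$ is within $Ce^{-n/4}$ of a bulk value independent of $b$ and $\sigma$. If $b$ lies outside at distance $n$, then $|\psi(b)|\le Ce^{-n/4}$. The limit therefore exists uniformly in $\sigma$ and $u$, and so it is analytic.

By condition 3 and (2.1), $V_u^*=V_{1-u}$. The transposition in Lemma 3.2 then shows that $\mu^0(Z_{\Lambda,t})$ takes the same value at $u$ and at $1-u$. Uniformity in $\sigma$ gives $e(u)=e(1-u)$ for real $u$, and analyticity extends this to the disc. ∎
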